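\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bT}{\mathbf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

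\title[Ranks and regulators modulo squares]{Ranks and regulators modulo squares for elliptic curves with a cyclic isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field which has an isogeny of odd
prime degree $p$ and is not potentially supersingular at any place above $p$.
The parity of its $p$-Selmer rank is known to be a sum of local terms. We lift
this formula from $\Z/2\Z$ to the Witt group of $\Q_p$, so that it also governs
the discriminant and the Hasse invariant of the height pairing over the
cyclotomic $\Z_p$-extension. Over $\Q$ we deduce the $p$-adic
Birch--Swinnerton-Dyer formula modulo squares, with no restriction on the rank,
for certain families of quadratic twists.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and $p$ an odd prime.
Write $\rk_p(E/K)$ for the corank of the $p^\infty$-Selmer group and $w(E/K)$
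for the root number. The $p$-parity conjecture asserts that
$(-1)^{\rk_p(E/K)}=w(E/K)$. T.~and V.~Dokchitser (\cite{DD}, Thm.~2) proved it
for curves that have a $p$-isogeny over $K$ and are semistable above $p$, by
writing both sides as products of local terms.

When $E$ is ordinary above $p$, the Selmer rank is the dimension of a quadratic
space, the form being the $p$-adic height. The rank modulo 2 is then only the
first invariant of a Witt class, and the next one is the regulator modulo
squares. Over $\Q$ this too has a conjectural analytic description. The
conjecture of Mazur, Tate and Teitelbaum \cite{MTT} expresses the leading
coefficient $L_p(E)^*$ of the $p$-adic $L$-function through the $p$-adic
regulator, the Tamagawa numbers $c_q$, and factors that are squares. So the
natural sequel to the parity conjecture is

\begin{conjecture}
\label{conj}
If $E/\Q$ has good ordinary reduction at $p$, then
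$$
  L_p(E)^*\equiv\Reg_p(E)\prod\nolimits_q c_q(E) \mod \Q_p^{*2}.
$$
\end{conjecture}

In this paper we show that a $p$-isogeny controls the whole Witt class, once
the Selmer group is replaced by its analogue over the cyclotomic
$\Z_p$-extension. We then apply this to Conjecture \ref{conj}.

\begin{notation}
We call $E/K$ \emph{$p$-ordinary} if it has potentially good ordinary or
potentially multiplicative reduction at every place above $p$.

Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension and $\gamma$ a topological
generator of its Galois group $\Gamma$. Put $S=\gamma^{1/2}-\gamma^{-1/2}$, so
that $\Lambda=\Z_p[[\Gamma]]=\Z_p[[S]]$. The first non-zero coefficient of a
power series $f$ in $S$ is denoted $f^*$. For a finite place $v\nmid p$, write
the arithmetic Frobenius $F_v\in\Gamma$ as
$$
  F_v=\gamma^{\,u_vp^{k_v}},\qquad u_v\in\Z_p^*.
$$
Thus $K_\infty$ has $p^{k_v}$ places above $v$. Let $X(E)$ be the Pontryagin
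dual of the $p^\infty$-Selmer group of $E/K_\infty$. We write $r(E)$ for its
$\Lambda$-rank, and $\lambda(E),\mu(E)$ for the Iwasawa invariants of its
torsion submodule.

The Witt group of a field $k$ is $W(k)$, and $\qf a$ is the form $axy$. For an
integer $n$, the class $n[Y]$ is that of the sum of $n$ copies of $Y$, while
$\qf aY$ is $Y$ with the form multiplied by $a$.
\end{notation}

In Section \ref{sSel} we attach to a $p$-ordinary curve a non-degenerate
quadratic space $Y(E)$ over $\Q_p$, on which $S$ acts as a skew-adjoint
operator. It is the $\lambda$-part of $X(E)$, with one extra dimension for each
split multiplicative place of $K_\infty$ above $p$, and its form extends the
$p$-adic height. Similarly, the $\mu$-part of $X(E)$ gives a class
$m(E)\in W(\Q_p)$, which is zero if $\mu(E)=0$.

For a $p$-isogeny $\phi:E\to E'$ and $v\nmid p$, define a local quadratic space
$Y_v$ as follows. If $E$ has split multiplicative reduction of type I$_n$ at
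$v$, then
$$
  Y_v=\qf{n\,u_v}.
$$
If $p=3$ and the type is IV or IV$^*$, then $Y_v$ has a summand
$\qf{3\epsilon_vu_v}$ if $c_v(E)=3$ and a summand $\qf{\epsilon_vu_v}$ if
$c_v(E')=3$; here $\epsilon_v$ is the sign \eqref{eps}. In all other cases
$Y_v=0$. Our main result is

\begin{theorem}
\label{main}
Let $E/K$ be a $p$-ordinary elliptic curve with an isogeny $E\to E'$ of odd
prime degree $p$ defined over $K$. Then in $W(\Q_p)$,
$$
  [Y(E)]-\qf p\,m(E)-m(E')=\sum_{v\nmid p}p^{k_v}\,[Y_v].
$$
\end{theorem}

We do not assume that $X(E)$ is torsion, that $\Sha$ is finite, or that the
height is non-degenerate. The group $W(\Q_p)$ has order 16. The image of this
identity under $\dim:W(\Q_p)\to\Z/2\Z$ gives the formula of \cite{DD} for the
parity of the Selmer rank (Corollary \ref{parity}).

To make the next invariant explicit, let $f_E$ be the characteristic polynomial
of $S$ on $Y(E)$. Let $\Reg_p(E)\in\Q_p^*/\Q_p^{*2}$ be the determinant of the
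form on the generalised kernel of $S$. This is the usual regulator of the
(extended) Selmer group whenever the height is non-degenerate
(Lemma \ref{lemht}), and we use it to give Conjecture \ref{conj} a meaning in
general. The sign of the height is fixed in Section \ref{sSel}. It affects
$\Reg_p(E)$ only when $p\equiv3\bmod4$ and $\dim Y(E)$ is odd.

\begin{theorem}
\label{main2}
In the situation of Theorem \ref{main}, suppose that $\mu(E)=\mu(E')=0$. Then
$Y(E)$ is determined up to isometry by its dimension and the local data
$(k_v,Y_v)$. With $t=\sum_vp^{k_v}\dim Y_v$,
$$
  \Reg_p(E)\,f_E^*\equiv(-1)^{(\dim Y(E)-t)/2}\prod_v\det Y_v \mod\Q_p^{*2}.
$$
\end{theorem}

Now let $E/\Q$ have conductor $N$, good ordinary reduction at $p$, and a
$p$-isogeny. Exactly one of the two characters that occur in $E[p]$ is
unramified at $p$; call it $\alpha$. Let $\cD$ be the set of squarefree integers
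$d\equiv1\bmod4$ that are prime to $Np$ and have sign $-\alpha(-1)$. Write
$E_d$ for the quadratic twist by $d$ and $\chi_d$ for the corresponding
character.

\begin{theorem}
\label{main3}
For $d\in\cD$, the class of
$$
  \frac{L_p(E_d)^*}{\Reg_p(E_d)\prod_qc_q(E_d)}
$$
in $\Q_p^*/\Q_p^{*2}$ depends only on the values of $\chi_d$ at the primes of
additive reduction of $E$. In particular, if $E$ is semistable and Conjecture
\ref{conj} holds for one $E_d$ with $d\in\cD$, then it holds for all of them.
\end{theorem}

If $L(E_d,1)\ne0$, this class is that of the analytic order of $\Sha(E_d/\Q)$,
a computable rational number. So a single twist of rank 0 settles the conjecture
for twists of every rank. For example:

\begin{corollary}
\label{examples}
Let $E$ have conductor $11$ and $p=5$, or let $E$ be a curve of conductor $26$
with a $7$-isogeny and $p=7$. Then Conjecture \ref{conj} holds for $E_d$ for
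all negative squarefree $d\equiv1\bmod4$ prime to $Np$.
\end{corollary}

We do not treat $p=2$ or potentially supersingular reduction above $p$. (If $p$
is unramified in $K$, a curve with a $p$-isogeny that is semistable above $p$
is automatically $p$-ordinary.) Nor do we prove Conjecture \ref{conj} for all
curves with a $p$-isogeny: Theorem \ref{main3} needs one starting twist, and it
says nothing about twists of the opposite sign.

The restrictions on the reduction in \cite{DD} were removed in \cite{DD2} for
$p\le3$ and by \v Cesnavi\v cius \cite{Ces} in general. Coates, Fukaya, Kato
and Sujatha \cite{CFKS} treated abelian varieties with an isogeny; see
\cite{BKNO,GJS} for recent work on other Galois representations. These parity
results are identities in $\Z/2\Z$. The leading coefficient of the
characteristic series of $X(E)$ was determined up to a $p$-adic unit by
Schneider \cite{Sch} and Perrin-Riou \cite{PR}, and for degenerate heights by
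Bertolini and Darmon \cite{BD}. Theorems \ref{main2} and \ref{main3} concern
the quadratic character of that unit, which to our knowledge has not been
determined before in rank at least 2. For $L$-values modulo squares over
function fields, see Abdurrahman and Venkatesh \cite{AV}.

The pairings that we use are Nekov\'a\v r's \cite{Nek}; see also Mazur and
Rubin \cite{MR}. Turning them into a quadratic form by taking residues imitates
Milnor \cite{Mil}, and Theorem \ref{thm1} below is modelled on the relation
between Mordell--Weil lattices and singular fibres \cite{Shi}. The congruence in
Section \ref{sQ} is due to Mazur \cite{Maz2}, Stevens \cite{Ste}, Vatsal
\cite{Vat} and Greenberg--Vatsal \cite{GV}. We include a proof because we need
its exact dependence on the twist.

\section{Main results over number fields}
\label{sMain}

The Witt group of finite abelian $p$-groups with a non-degenerate symmetric
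pairing into $\Q_p/\Z_p$ is $W(\F_p)$, where $\qf u$ corresponds to $\Z/p\Z$
with the pairing $uxy/p$. Let $H$ be a locally compact abelian group that is
identified with its dual by a symmetric pairing into $\Q_p/\Z_p$, and has a
compact open subgroup $U\subset U^\perp$. Put
$$
  \partial H=[U^\perp/U]\in W(\F_p).
$$
Shrinking $U$ does not change this class, so it is independent of $U$. For
quadratic spaces over $\Q_p$, $\partial$ is the second residue:
$\partial\qf u=0$ and $\partial\qf{pu}=\qf u$ for $u\in\Z_p^*$. By Springer's
theorem,
\begin{equation}
\label{springer}
  W(\Q_p)\longrightarrow W(\F_p)^2,\qquad
  Y\mapsto\bigl(\partial Y,\ \partial(\qf pY)\bigr)
\end{equation}
is an isomorphism.

The $\mu$-part of $X(E)$ is another such group $Z(E)$, constructed in Section
\ref{sSel}. We define $m(E)$ by $\partial m(E)=0$ and
$\partial(\qf pm(E))=\partial Z(E)$. The following theorem does not require an
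isogeny.

\begin{theorem}
\label{thm1}
If $E/K$ is $p$-ordinary, then
$$
  \partial Y(E)-\partial Z(E)=\sum_{v\nmid p}p^{k_v}\rho_v(E),
$$
where
$$
  \rho_v(E)=\left\{\begin{array}{ll}
    \part\!\!\!\!\!\!\!\!\phantom{\partial}\partial\qf{nu_v},&\text{$E$ is split multiplicative of type I$_n$,}\\
    \qf{\epsilon_vu_v},&\text{$p=3$, $E$ has type IV or IV$^*$, and $c_v(E)=3$,}\\
    0,&\text{otherwise.}
  \end{array}\right.
$$
\end{theorem}

\begin{proof}
The right-hand side is the class of a finite group $\Phi$ with a pairing
(Lemma \ref{lemloc}). In Section \ref{sRes} we show that so is the left-hand
side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The isogeny identifies the rational Tate modules of $E$ and $E'$ and multiplies
the Weil pairing by $p$. So $Y(E')\cong\qf pY(E)$. By Theorem \ref{thm1} for
$E$ and for $E'$, the map \eqref{springer} takes the left-hand side to
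$\sum_vp^{k_v}(\rho_v(E),\rho_v(E'))$.

At a split multiplicative place of type I$_n$, the curve $E'$ has type I$_{pn}$
or I$_{n/p}$. At a place of type IV or IV$^*$ with $p=3$, the two curves have
the same $\epsilon_v$ (Section \ref{sComp}). Hence \eqref{springer} takes $Y_v$
to $(\rho_v(E),\rho_v(E'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A quadratic space is determined by its dimension and Witt class, and a
hyperbolic plane has determinant $-1$. So the right-hand side of the congruence
is $\det Y(E)$. As $S$ is skew-adjoint, $Y(E)=Y^0\perp Y^1$ with $S$ nilpotent
on $Y^0$ and invertible on $Y^1$. If $h$ is the form, then $h(Sx,y)$ is
alternating and non-degenerate on $Y^1$. Therefore $\dim Y^1$ is even and
$\det Y^1\equiv\det(S|Y^1)=f_E^*$ modulo squares. Finally,
$\det Y^0=\Reg_p(E)$ by definition.
\end{proof}

\noindent{\bf Remark on the $\mu$-terms.}
They cannot be left out of Theorem \ref{main}. The curves of conductor 11 have
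$\lambda=0$ at $p=5$ (see \cite{Gre}), whereas $Y_{11}$ is one-dimensional.

\medskip
For $v|p$, let $V_v^+\subset V=T_pE\otimes\Q_p$ be the
$\Gal(\bar K_v/K_v)$-stable line such that $V/V_v^+$ is potentially unramified.
Call $\phi$ \emph{connected at $v$} if its kernel lies in the image of $V_v^+$
in $E[p^\infty]$, and put
$$
  \chi(\phi)=\#\{v|\infty:\ker\phi\subset E(K_v)\}
  \ -\sum_{v|p,\ \phi\text{ connected}}[K_v:\Q_p].
$$
Let $s$ be the number of split multiplicative places of $E/K$, and $s_p$ the
number of those above $p$.

\begin{theorem}
\label{thm2}
In the situation of Theorem \ref{main}, the class
$[Y(E)]-\qf pm(E)-m(E')$ has dimension $\rk_p(E/K)+s_p+\chi(\phi)$ modulo 2.
\end{theorem}

This is proved in Section \ref{sDim}.

\begin{corollary}
\label{parity}
In the situation of Theorem \ref{main},
$$
  \rk_p(E/K)\equiv s+\chi(\phi)+
  \sum_{v\nmid p\ \mathrm{additive}}\ord_p\frac{c_v(E')}{c_v(E)}\mod2.
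$$
If $E$ is semistable above $p$, this says that $(-1)^{\rk_p(E/K)}=w(E/K)$.
\end{corollary}

\begin{proof}
Take dimensions in Theorem \ref{main}. For the last claim, recall from
\cite{DD} (the formula after Cor.~7, and Lemma 11) that
$$
  w(E/K)=(-1)^{\#\{v|\infty\}+s}\prod_{v|p\infty}(-1,K_v(\ker\phi)/K_v)
  \prod_{v\ \mathrm{additive}}(-1)^{\ord_p(c_v(E')/c_v(E))}.
$$
For $v|\infty$, the Artin symbol is 1 precisely when $\ker\phi\subset E(K_v)$.
For $v|p$, inertia acts on $\ker\phi$ by the cyclotomic character if $\phi$ is
connected, and trivially otherwise. The symbol is $(-1)^{[K_v:\Q_p]}$ and 1
respectively.
\end{proof}

\section{Selmer complexes and heights}
\label{sSel}

Let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$, so
$S^\iota=-S$. Let $Q$ be the field of fractions of $\Lambda$, and put
$$
  A=\Lambda[1/p],\qquad B=\Lambda_{(p)},\qquad D=Q/(A+B).
$$
The rings $A$ and $B$ are principal ideal domains, and $A\cap B=\Lambda$. For
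$f\in Q$, let $\Res f\in\Q_p$ be the sum of the residues of
$f\,d\gamma/\gamma$ in the open disc $|\gamma-1|<1$. Then
$\Res f^\iota=-\Res f$ and $\Res A=0$. If $g$ is a distinguished polynomial,
Weierstrass division shows that $\Res(xy/g)$ is a perfect $\Z_p$-valued pairing
on $\Lambda/g$. Hence $\Res B\subset\Z_p$, and $\Res$ identifies $D$ with the
Pontryagin dual of $\Lambda$. It also makes $B/p^n=(\Z/p^n\Z)((S))$ self-dual,
with $\Lambda/p^n$ its own annihilator.

Let $E/K$ be $p$-ordinary, $T=T_pE$ and $T_v^+=T\cap V_v^+$. We choose the sign
of the Weil pairing $e$ so that $e(q^{1/n},\zeta)=\zeta$ on the $n$-torsion of
a Tate curve with parameter $q$. Let $\Sigma$ consist of the places above $p$
and those of bad reduction. Let $G$ be the Galois group of the maximal extension
of $K$ unramified outside $\Sigma$ and $\infty$, and
$G_v=\Gal(\bar K_v/K_v)$. Put $\bT=T\otimes\Lambda$ and
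$\bT_v^+=T_v^+\otimes\Lambda$, where $G$ acts on $\Lambda$ through
$G\to\Gamma\subset\Lambda^*$. Extend $e$ to $\bT\times\bT\to\Lambda(1)$,
linearly in the first variable and $\iota$-linearly in the second.

Let $C$ be the complex whose elements of degree $i$ are the collections of
continuous cochains
$$
  x\in C^i(G,\bT),\quad x_v^+\in C^i(G_v,\bT_v^+)\ \ (v|p),\quad
  z_v\in C^{i-1}(G_v,\bT)\ \ (v\in\Sigma),
$$
with
$$
  d(x,x_v^+,z_v)=(dx,\ dx_v^+,\ x|_{G_v}-x_v^+-dz_v)
$$
and $x_v^+=0$ for $v\nmid p$. Define $C'$ in the same way, omitting the $z_v$
with $v\nmid p$. Let $j:C\to C'$ be the projection and
$$
  \loc:C'\longrightarrow C_\loc=\bigoplus_{v\in\Sigma,\ v\nmid p}C^\bullet(G_v,\bT)
$$
the restriction. We will write elements of $C^i$ as pairs
$(x,z)\in C'^{\,i}\oplus C_\loc^{i-1}$, so that $d(x,z)=(dx,\loc\,x-dz)$. The
formula
$$
  (x,x_v^+,z_v)\cup(y,y_v^+,z_v')=
  \bigl(x\cup y,\ z_v\cup y|_{G_v}+(-1)^ix_v^+\cup z_v'\bigr)
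$$
pairs $C$ and $C'$ into the compactly supported cochains of $\Lambda(1)$. The
trace on $H^3_c$ is normalised to send $(0,(b_v))$ to $\sum\inv_vb_v$.

We use the following results of Nekov\'a\v r (\cite{Nek}, Chapters 3--6).
\begin{enumerate}
\item The complexes $C,C',C_\loc$ are perfect over $\Lambda$ and have flat
terms. For a $\Lambda$-module $M$, the complex $C_M=C\otimes_\Lambda M$ is the
corresponding complex for $\bT\otimes M$, and similarly for the other two.
\item The cup product and the trace give an isomorphism
$C\cong\RHom(C'^{\,\iota},\Lambda)[-3]$. Likewise
$C_\loc\cong\RHom(C_\loc^\iota,\Lambda)[-2]$.
\item For $x\in H^i(C_M)$ and $y\in H^{3-i}(C_{M'})$, we have
$x\cup jy=-(y\cup jx)^\iota$.
\end{enumerate}
By Shapiro's lemma, the cohomology of $\bT\otimes D$ is that of $E[p^\infty]$
over $K_\infty$. In particular, $H^i(C_\loc)$ is dual to a finite sum of groups
$H^{2-i}(K_{\infty,w},E[p^\infty])$ with $w\nmid p$, so it is finitely generated
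over $\Z_p$. Thus $C_{\loc,B}$ and $C_{\loc,Q}$ are acyclic.

Let $\cX\subset H^2(C)$ and $\cX'\subset H^2(C')$ be the $\Lambda$-torsion
submodules, and let $R=A$ or $B$. A class $x\in\cX_R$ is represented by a
cocycle $d\xi\in C^2_R$ with $\xi\in C^1_Q$. Then $\xi$ is a cocycle in
$C_{Q/R}$, and for $y\in\cX'_R$ we put
$$
  \qf{x,y}_R=\xi\cup y\in Q/R.
$$
As $Q/R$ is an injective $R$-module, (2) shows that this is a perfect pairing.
If $d\eta$ represents $y\in\cX_R$, then
$d(\xi\cup j\eta)=d\xi\cup j\eta-\xi\cup jd\eta$. So (3) gives
$\qf{x,jy}_R=-\qf{y,jx}_R^\iota$, and
$$
  h(jx,jy)=\Res\,\qf{x,jy}_R
$$
is well-defined and symmetric. It is a non-degenerate $\Q_p$-valued form on
$$
  Y(E)=j\cX_A,
$$
for which $S$ is skew-adjoint, and a $\Q_p/\Z_p$-valued self-duality of the
locally compact group
$$
  Z(E)=j\cX_B=\cX'_B.
$$

\begin{lemma}
\label{lemsel}
The module $jH^2(C)$ has rank $r(E)$, and $Z(E)$ has length $\mu(E)$ over $B$.
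The dimension of $Y(E)$ is $\lambda(E)$ plus the number of split multiplicative
places of $K_\infty$ above $p$. If there are no such places, $f_E$ is the
distinguished polynomial of the torsion submodule of $X(E)$.
\end{lemma}

\begin{proof}
By (2) and (3), $jH^2(C)$ is dual to the image of $H^1(C_D)\to H^1(C'_D)$. The
Kummer image in $H^1(K_{\infty,w},V/T)$ is zero for $w\nmid p$, and is the image
of $H^1(K_{\infty,w},V_v^+/T_v^+)$ for $w|p$ (\cite{CG}, \S4). So
$jH^1(C_D)$ maps onto the Selmer group, and the kernel is the cokernel of
$$
  E(K_\infty)[p^\infty]\longrightarrow
  \bigoplus_{w|p}H^0\bigl(K_{\infty,w},V/(T+V_v^+)\bigr).
$$
The group on the left is finite \cite{Rib}. A summand on the right is
$\Q_p/\Z_p$ if $E$ is split multiplicative at $w$. Otherwise it is finite,
since $K_{\infty,w}$ has finite residue field. Finally $f_E^\iota=\pm f_E$
because $S$ is skew-adjoint, so the convention for the action on the dual is
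immaterial.
\end{proof}

For $v\nmid p$ we have $H^*(K_v,V)=0$. So $j$ is a quasi-isomorphism after
localising at the prime $(S)$, and $H^1(C_{A/S})$ is the extended Selmer group
of $V$ over $K$. It has dimension $\rk_p(E/K)+s_p$ (\cite{Nek}, \S9.6). Let
$$
  b:H^1(C_{A/S})\twoheadrightarrow H^2(C_A)[S]=Y(E)[S]
$$
be the connecting map. The pairing $x\cup by\in A/S=\Q_p$ is, up to a universal
sign, the canonical $p$-adic height for the homomorphism $\Gamma\to\Z_p$,
$\gamma\mapsto1$ (\cite{Nek}, \S\S11.1, 11.3). We take it as our normalisation.

\begin{lemma}
\label{lemht}
The height of $x,y\in H^1(C_{A/S})$ is $h(bx,by)$. If the height is
non-degenerate, its determinant is $\Reg_p(E)$.
\end{lemma}

\begin{proof}
For $bx$ we may take $\xi=\tilde x/S$, where $\tilde x\in C^1_A$ lifts $x$. As
$\Res(1/S)=1$, the first claim follows. If the height is non-degenerate, then
$b$ is an isometry onto $Y(E)[S]$. This space is then non-degenerate, so it
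meets its orthogonal complement $SY(E)$ trivially. Hence it is the whole
generalised kernel.
\end{proof}

\section{Component groups}
\label{sComp}

Let $\Phi$ be the $\Z_p$-torsion subgroup of $H^2(C_\loc)$. It is finite. Lift
a class $c\in H^0(C_{\loc,D})$ to $\tilde c\in C^0_{\loc,Q}$, and write
\begin{equation}
\label{delta}
  d\tilde c=z_B-z_A,\qquad z_A\in C^1_{\loc,A},\ z_B\in C^1_{\loc,B}.
\end{equation}
Then $dz_A=dz_B$ lies in $C^2_\loc$ and defines a class $\delta c\in\Phi$.
Since $C_{\loc,B}$ and $C_{\loc,Q}$ are acyclic, $\delta$ maps onto $\Phi$. It
kills the divisible part of $H^0(C_{\loc,D})$, which by local duality is the
annihilator of $\Phi$. Comparing orders, we see that this divisible part is the
whole kernel, and that
$$
  [\delta c,\,y]=\Res\sum\nolimits_v\inv_v(c\cup y)\in\Q_p/\Z_p
$$
is a well-defined non-degenerate pairing on $\Phi$.

Write $\nu$ for the tame character from the inertia group at $v$ onto
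$\Z_p(1)$. Suppose that $p=3$ and $E$ has type IV or IV$^*$ at $v\nmid3$, so
that inertia acts on $T$ through a group of order 3. Choose $\sigma$ with
$\nu(\sigma)$ a generator. Then $T$ is free of rank one over
$\Z_3[\sigma]\cong\Z_3[\zeta_3]$, say with generator $x$, and we define
$\epsilon_v=\pm1$ by
\begin{equation}
\label{eps}
  e(x,\sigma x)\equiv\epsilon_v\,\nu(\sigma)\mod3.
\end{equation}
This does not depend on $x$ or $\sigma$. A 3-isogenous curve has Tate module
$(\sigma-1)^{-1}T$ with the pairing $3e$. As $\det(\sigma-1)=3$, it has the same
$\epsilon_v$.

\begin{lemma}
\label{lemloc}
The pairing on $\Phi$ is symmetric, and its class in $W(\F_p)$ is
$\sum_vp^{k_v}\rho_v(E)$.
\end{lemma}

\begin{proof}
Fix $v$ and a place $w|v$ of $K_\infty$, and write $F$ for $F_v$ and for a lift
of it to $G_v$. Let $P,P'\in V$ represent points of
$E(K_{\infty,w})[p^\infty]$. They are defined over a subfield $K'$ of some
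degree $p^a$ over $K_v$. Put $\theta=1/(F^{p^a}-1)\in B$. Summing residues over
the roots of unity of order dividing $p^{k_v+a}$, we find for $g\in\Gamma$ that
\begin{equation}
\label{restheta}
  \Res(g\theta)=u_v^{-1}\ \text{ if }g\in\Gamma^{p^{k_v+a}},\qquad
  \Res(g\theta)=0\ \text{ otherwise}.
\end{equation}
The element $\theta P\in\bT\otimes D$ is defined over $K'$. Let
$c_P=\sum_{0\le i<p^a}F^i(\theta P)$ be its trace to $K_v$. By
\eqref{restheta}, the maps $P\mapsto\gamma^lc_P$ for $0\le l<p^{k_v}$ give, up
to the unit $u_v$, the decomposition of $H^0(K_v,\bT\otimes D)$ in Shapiro's
lemma.

Over $K'$ we have $d(\theta P')=\theta\cup dP'+d\theta\cup P'$. Here $d\theta$
is the unramified $\Lambda$-valued cocycle with value 1 at the Frobenius of
$K'$. So $\delta c_{P'}$ is the corestriction of $d\theta\cup dP'$. Let
$\kappa(P,P')\in\Q_p/\Z_p$ be the valuation of
$$
  e(P,dP')\in H^1(K',\Q_p/\Z_p(1))=K'^*\otimes\Q_p/\Z_p.
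$$
In other words, $e(P,\sigma P'-P')=\kappa(P,P')\nu(\sigma)$ on inertia. The cup
product of an unramified character with a Kummer class has invariant equal to
its value at Frobenius times the valuation. Hence the projection formula gives
$$
  [\gamma^l\delta c_P,\ \delta c_{P'}]=
  \sum_{0\le i<p^a}\Res(\gamma^lF^i\theta)\,\kappa(F^iP,P').
$$
By \eqref{restheta}, this is $u_v^{-1}\kappa(P,P')$ for $l=0$ and zero for
$0<|l|<p^{k_v}$. So the $v$-part of $\Phi$ is the orthogonal sum of $p^{k_v}$
copies of $\Phi_w=E(K_{\infty,w})[p^\infty]/\mathrm{div}$, with the pairing
$u_v^{-1}\kappa$.

The residue field of $K_{\infty,w}$ has no extensions of degree divisible by
$p$. So $\Phi_w$ is the $p$-part of the group of components of the N\'eron model
that are rational over it. This group is cyclic of order the $p$-part of
$c_v(E)$, and is trivial outside the following two cases.

If $E$ is split multiplicative of type I$_n$ with $p^b\,\|\,n$, let $x\in T$ be
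a compatible system of $p$-power roots of the Tate parameter. Then
$\sigma x-x=n\nu(\sigma)$, the group $\Phi_w$ is generated by $P=x/p^b$, and
$\kappa(P,P)=n/p^{2b}$. The class is $\partial\qf{nu_v}$.

If $p=3$, the type is IV or IV$^*$ and $c_v=3$, then $\Phi_w$ is generated by
$P=(\sigma-1)^{-1}x$ in the notation of \eqref{eps}. Here
$e(P,\sigma P)=e(x,\sigma x)/3$, so $\kappa(P,P)=\epsilon_v/3$.
\end{proof}

\section{The residue of the height pairing}
\label{sRes}

In this section we complete the proof of Theorem \ref{thm1}. For a finitely
generated torsion $\Lambda$-module $M$, put $M^\natural=M_A\oplus M_B$. This is
a locally compact group, in which the diagonal image of $M$ is compact and
open. The groups $\cX^\natural$ and $\cX'^{\,\natural}$ are Pontryagin dual
under
$$
  \{x,y\}=\Res\,\qf{x_A,y_A}_A-\Res\,\qf{x_B,y_B}_B\in\Q_p/\Z_p.
$$
If $x_A$ and $x_B$ are represented by $d\xi_A$ and $d\xi_B$, then $\xi_A-\xi_B$
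is a cocycle in $C_D$, and
\begin{equation}
\label{braces}
  \{x,y\}=\Res\bigl((\xi_A-\xi_B)\cup y\bigr)\qquad\text{for }y\in\cX'.
\end{equation}

\begin{lemma}
\label{lemdiv}
Suppose that $\xi\in C^1_Q$ is a cocycle in $C_D$ and that $\Res(\xi\cup y)=0$
for all $y\in\cX'$. Then $d\xi=d\eta_A-d\eta_B$ for some $\eta_A\in C^1_A$ and
$\eta_B\in C^1_B$.
\end{lemma}

\begin{proof}
By duality over $Q$, there are $x_1,\dots,x_r\in H^1(C)$ whose cup products
embed $H^2(C')/\cX'$ into $\Lambda^r$. Extend the character defined by $\xi$ to
$\Lambda^r$. The extension is given by an element of $D^r$, which we lift to
$(f_i)\in Q^r$. Since $H^1(C_D)$ is the dual of $H^2(C')$, the classes of $\xi$
and $\sum f_ix_i$ in it agree. So $\xi$ differs from a cocycle of $C_Q$ by an
element of $C^1_A+C^1_B$.
\end{proof}

\begin{lemma}
\label{lemann}
The images of $\cX$ and $\cX'$ are each other's annihilators under
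$\{\ ,\ \}$.
\end{lemma}

\begin{proof}
For $x\in\cX$ we may take $\xi_A=\xi_B$ in \eqref{braces}, so $x$ kills $\cX'$.
Conversely, suppose that $x\in\cX^\natural$ kills $\cX'$, and apply Lemma
\ref{lemdiv} to $\xi_A-\xi_B$. The cocycle $d\xi_A-d\eta_A=d\xi_B-d\eta_B$ lies
in $C^2_A\cap C^2_B=C^2$. Its class is in $\cX$ and maps to $x$. The statement
in the other direction follows by Pontryagin duality.
\end{proof}

Put $\cX''=\{x\in\cX':\loc\,x\in\Phi\}$ and $\Phi_0=\loc\,\cX''$. The sequence
$$
  H^1(C_\loc)\longrightarrow H^2(C)\stackrel j\longrightarrow H^2(C')
  \longrightarrow H^2(C_\loc)
$$
is exact and its outer terms are finitely generated over $\Z_p$. Hence $\cX''$
consists of the elements of $\cX'$ whose image in $\cX'^{\,\natural}$ lies in
$j\cX^\natural=Y(E)\oplus Z(E)$. Give this last group the form $H=h\perp(-h)$,
so that $H(jx,y)=\{x,y\}$.

\begin{lemma}
\label{lemform}
For $x,y\in\cX''$ we have $H(x,y)=[\loc\,x,\loc\,y]$.
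\end{lemma}

\begin{proof}
Represent $x$ by a cocycle $d\xi$ with $\xi\in C'^{\,1}_Q$. For $R=A,B$, write
$\loc\,d\xi=dz_R$ with $z_R\in C^1_{\loc,R}$. As $C_{\loc,Q}$ is acyclic,
$\loc\,\xi-z_R=dc_R$ with $c_R\in C^0_{\loc,Q}$. Put $\xi_R=(\xi,c_R)$. Then
$d\xi_R=(d\xi,z_R)$ represents a lift of $x$ to $\cX_R$. Now
$\xi_A-\xi_B=(0,c)$ with $c=c_A-c_B$. Since $dc=z_B-z_A$, we have
$\delta c=\loc\,x$, and \eqref{braces} gives the result.
\end{proof}

\begin{lemma}
\label{lemco}
$\Phi_0^\perp\subset\Phi_0$.
\end{lemma}

\begin{proof}
Let $y\in\Phi_0^\perp$. The character $[y,\cdot\,]$ of $\Phi$ kills
$\Phi\cap\loc\,\cX'$, so it extends to a character of $H^2(C_\loc)$ that kills
$\loc\,\cX'$. By local duality the extension is given by some
$c\in H^0(C_{\loc,D})$, and then $\delta c=y$. In the notation of
\eqref{delta}, Lemma \ref{lemdiv} applies to $\xi=(0,\tilde c)$ and gives
$(0,z_A-z_B)=d\eta_A-d\eta_B$. So
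$$
  (x,z)=d\eta_A-(0,z_A)=d\eta_B-(0,z_B)
$$
lies in $C^2$. Its coboundary is $(0,dz_A)$, which says that $x$ is a cocycle
with $\loc\,x=y$ in cohomology. Its class is torsion because $x=d(j\eta_A)$.
\end{proof}

Now let $U$ be the image of $j\cX$ in $Y(E)\oplus Z(E)$. By Lemma \ref{lemann},
$U^\perp$ is the image of $\cX''$, and so contains $U$. Thus $U^\perp/U$ is the
quotient of $\cX''$ by the radical of $H$. By Lemmas \ref{lemform} and
\ref{lemco}, this is $\Phi_0/\Phi_0^\perp$, which is Witt equivalent to $\Phi$.
Hence $\partial Y(E)-\partial Z(E)=[\Phi]$, and Theorem \ref{thm1} follows.

\section{Dimensions modulo 2}
\label{sDim}

Theorem \ref{thm2} is obtained by adding the congruences in the next lemma,
with part (2) applied to both curves. Parts (1) and (3) are versions of results
of Greenberg \cite{Gre} and Schneider \cite{Sch2} in which $X(E)$ need not be
torsion.

\begin{lemma}
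Write $r=r(E)$. Then, modulo 2,
\begin{enumerate}
\item $\dim Y(E)\equiv\rk_p(E/K)+s_p+r$,
\item $\dim m(E)\equiv\mu(E)$,
\item $\mu(E)+\mu(E')\equiv r+\chi(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The module $H^1(C_A)$ has rank $r$ by duality, and it has no $S$-torsion as
$H^0(K,V)=0$. So $\rk_p(E/K)+s_p=r+\dim Y(E)[S]$. A skew-adjoint operator has
even rank, hence $\dim Y(E)[S]\equiv\dim Y(E)$.

2. As $2S\in B^*$, the skew-Hermitian module $Z(E)$ is an orthogonal sum of
cyclic ones. So consider $B/p^n$ with the form $\Res(fxy^\iota/p^n)$, where
$f\in B^*$ and $f^\iota=-f$. The reduction of $f$ in $\F_p((S))$ has odd order
$a$. For $U=S^k\Lambda/p^n$ with $k$ large, $U^\perp=S^{-k}f^{-1}\Lambda/p^n$.
So $U^\perp/U$ has length $n(2k+a)\equiv n$.

3. Let $T'\supset T$ be the Tate module of $E'$. Put $M=T'/T\cong\ker\phi$ and
$M_v^+=T_v'^{+}/T_v^+$; the latter is non-zero precisely when $\phi$ is
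connected at $v$. Write $H^i(T),H^i(T'),H^i(M)$ for the cohomology of the
corresponding complexes $C'_B$. As $G$ acts on $\F_p((S))$ by a character of
infinite order, $H^0$ vanishes for $M$ and for the reductions of $T$ and $T'$
modulo $p$. By duality so does $H^3$. Hence $H^1(T)$ and $H^1(T')$ are free, and
$$
  0\to H^1(T)\to H^1(T')\to H^1(M)\to H^2(T)\to H^2(T')\to H^2(M)\to0
$$
is exact. Let $i$ be the length of $H^1(T')/H^1(T)$. The torsion-free quotients
of $H^2(T)$ and $H^2(T')$ are the duals of these two lattices for the pairings
$e$ and $pe$. So their relative length is $r-i$, and
$$
  \dim H^2(M)-\dim H^1(M)=\mu(E')-\mu(E)+r-2i.
$$
By Tate's global and local Euler characteristic formulae, the left-hand side is
$\sum_{v|\infty}\dim M^{G_v}-\sum_{v|p}[K_v:\Q_p]\dim M_v^+=\chi(\phi)$.
\end{proof}

\section{Leading terms for curves over $\Q$}
\label{sQ}

It remains to prove Theorem \ref{main3} and Corollary \ref{examples}. Fix
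embeddings of $\bar\Q$ in $\mathbb C$ and $\bar\Q_p$. For $E/\Q$ with good
ordinary reduction at $p$, let $\beta$ be the unit root of Frobenius and
$\Omega(E)=\int_{E(\R)}|\omega|$ the N\'eron period. The $p$-adic $L$-function
$L_p(E)\in\Lambda[1/p]$ is characterised by
$$
  \rho(L_p(E))=\beta^{-n}\tau(\rho)L(E,\rho^{-1},1)/\Omega(E)
$$
for characters $\rho$ of $\Gamma$ of conductor $p^n>1$, where $\tau$ is the
Gauss sum. Its constant term is $(1-\beta^{-1})^2L(E,1)/\Omega(E)$. Put
$$
  \sigma(E)=\frac{L_p(E)^*}{\Reg_p(E)\prod_qc_q(E)}\in\Q_p^*/\Q_p^{*2}.
$$

Until \S\ref{ssEnd}, assume that $E$ has a $p$-isogeny and that $\alpha$ is
odd. We regard $\alpha$ as a Dirichlet character with values in
$\mu_{p-1}\subset\Z_p^*$. Its conductor $N_\alpha$ satisfies $N_\alpha^2|N$.
Note that $\cD$ now consists of positive integers and contains 1.

\subsection{The main conjecture}

Under these assumptions, Greenberg and Vatsal (\cite{GV}, Thm.~1.3, with Kato's
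divisibility \cite{Kat}) prove that $X(E)$ is torsion, that $\mu(E)=0$, and that
$L_p(E)$ generates the characteristic ideal of $X(E)$. The same holds for $E'$.
By Lemma \ref{lemsel}, $L_p(E)=Uf_E$ with $U\in\Lambda^*$. Write
$\bar L(E)\in\F_p[[S]]$ for the reduction of $L_p(E)$. It has order
$\lambda(E)$, and $\bar L(E)^*=U(0)\bmod p$. A unit of $\Z_p$ is determined
modulo squares by its reduction, so Theorem \ref{main2} gives
\begin{equation}
\label{sigma}
  \sigma(E)=\bar L(E)^*\,(-1)^{(\lambda(E)-t)/2}\prod_qc_q(E)\det Y_q.
\end{equation}
The same formula applies to $E_d$ for every $d\in\cD$.

\subsection{The Eisenstein congruence}

For $d\in\cD$, the character $\alpha^{-1}\chi_d$ is odd and unramified at $p$.
So Iwasawa's construction gives $\vartheta_d\in\Lambda$ with
$\rho(\vartheta_d)=L(\alpha^{-1}\chi_d\rho,0)$ for $\rho\ne1$. By \cite{FW}, it
is non-zero modulo $p$. Let $a_n$ be the coefficients of $L(E,s)$, and for
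$q|N$ put $x_q=\chi_d(q)q^{-1}F_q^{-1}\in\Lambda$.

\begin{lemma}
\label{lemeis}
There are $c\in\F_p^*$, independent of $d\in\cD$, and $g_d\in\Gamma$ such that
$$
  \bar L(E_d)=c\,g_d\,\alpha(d)\chi_d(N_\alpha)\,\vartheta_d\vartheta_d^\iota
  \prod_{q|N}\frac{(1-\alpha(q)x_q)(1-q\alpha^{-1}(q)x_q)}{1-a_qx_q}
$$
in $\F_p((S))$. Here $\alpha^{\pm1}(q)=0$ for $q|N_\alpha$.
\end{lemma}

\begin{proof}
Write $\mathbf e(z)=e^{2\pi iz}$, and consider
$$
  G_E=\sum_{(n,N)=1}a_n\mathbf e(nz),\qquad
  G_\alpha=\sum_{(kl,N)=1}\alpha(k)\alpha^{-1}(l)\,l\,\mathbf e(klz).
$$
These are eigenforms of weight 2, level $N^2$ and trivial character. Their
coefficients are congruent modulo $p$, because
$a_\ell\equiv\alpha(\ell)+\ell\alpha^{-1}(\ell)$ for all primes $\ell\nmid N$,
including $\ell=p$. Let $X=X_1(N^2)$, with the cusp $\infty$ rational, and let
$J$ be its Jacobian. Let $\fm$ be the maximal ideal of the Hecke algebra
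attached to the two forms modulo $p$. A superscript $+$ denotes invariants under
$z\mapsto-\bar z$.

\smallskip
(a) \emph{The space $H^1(X,\F_p)[\fm]^+$ has dimension at most 1.}
This is Mazur's argument (\cite{Maz1}, II.14). By the Eichler--Shimura relation,
the constituents of $J[\fm]=H^1(X,\mu_p)[\fm]$ are $\alpha$, which is odd, and
its Cartier dual, which is even. So the dimension in question is the
multiplicity of $\alpha$. As $p>2$ and $\alpha$ is unramified at $p$, these
constituents are \'etale over $\Z_p$. Their number is therefore at most
$\dim J(\bar\F_p)[\fm]$. Finally, $J(\bar\F_p)[p]\otimes\bar\F_p$ embeds
Hecke-equivariantly in $H^0(X_{\bar\F_p},\Omega^1)$, whose $\fm$-torsion has
dimension at most 1 by the $q$-expansion principle.

\smallskip
(b) \emph{The periods of $G_\alpha dz$ lie in $\cO=\Z_p[\mu_N]$.}
In this step view $\alpha^{\pm1}$ as characters modulo $N$, and write
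$\alpha(k)=\sum_{x\bmod N}\hat\alpha(x)\mathbf e(kx/N)$. The product expansion
of the Siegel functions $g_{(a_1,a_2)}$ gives
$$
  2\pi i\,G_\alpha dz=-\frac12\sum_{x\bmod N}\ \sum_{y\in(\Z/N\Z)^*}
  \hat\alpha(x)\alpha^{-1}(y)\ d\log g_{(y/N,\,x/N)}(Nz).
$$
The coefficients lie in $\cO$, and they add up to zero because $\alpha(0)=0$.
The $2N$-th power of a quotient of two Siegel functions of level $N$ is a
modular unit for $\Gamma(N)$ (\cite{KL}, Ch.~2, \S1). After $z\mapsto Nz$ it is
one for $\Gamma_1(N^2)$. As $p\nmid2N$, the claim follows.

\smallskip
(c) \emph{Comparison of the two classes.}
By the $q$-expansion principle, $G_\alpha-G_E$ is divisible by $p$ at every
cusp. So the residues of $G_\alpha$ vanish modulo $p$, and its periods define a
class in $H^1(X,\cO/p)[\fm]$. On the other hand, a rational multiple of the
plus part of $2\pi i\,G_Edz/\Omega(E)$ is primitive in $H^1(X,\Z_p)$. By (a),
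there is $c_0\in\cO[1/p]$ such that the plus part of
$c_0\,2\pi i\,G_Edz/\Omega(E)$ is integral and congruent to that of
$G_\alpha dz$ modulo $p$.

Let $\chi=\chi_d\rho$, of conductor $m=dp^n$ with $n>0$. The cusps $a/m$ with
$(a,m)=1$ all give the same point of $X$. The form $G_\alpha$ vanishes there.
Indeed, $l\mapsto\alpha^{-1}(l)\mathbf e(kla/m)$ has mean zero on the integers
prime to $N$, so the Dirichlet series of $G_\alpha(z+a/m)$ has no pole at $s=2$.
We may therefore evaluate both classes on the closed cycle
$\sum_a\chi(a)\{a/m,i\infty\}$, which is invariant under $z\mapsto-\bar z$. This
gives
\begin{equation}
\label{cong}
  c_0\,\frac{\tau(\chi)L(G_E,\chi^{-1},1)}{\Omega(E)}\equiv
  \frac{\tau(\chi)L(G_\alpha,\chi^{-1},1)}{2\pi i}\mod p\,\cO[\rho].
\end{equation}

\smallskip
(d) \emph{The two sides of \eqref{cong}.}
We have $\tau(\chi)=\chi_d(p)^n\rho(d)\sqrt d\,\tau(\rho)$. Twisting multiplies
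the minimal discriminant by $d^6$, so $\Omega(E_d)=\Omega(E)/\sqrt d$. The unit
root for $E_d$ is $\chi_d(p)\beta$. Hence the left-hand side is
$$
  c_0\,\beta^n\rho(d)\ \rho\Bigl(L_p(E_d)\prod_{q|N}(1-a_qx_q)\Bigr).
$$
An odd primitive character $\psi$ of conductor $f$ has
$L(\psi,1)=-\pi i\,\tau(\psi)L(\psi^{-1},0)/f$. Apply this to
$\psi=\alpha\chi^{-1}$, for which
$\tau(\chi)\tau(\psi)=m\,\alpha(m)\chi^{-1}(N_\alpha)\tau(\alpha)$. The
right-hand side becomes
$$
  -\frac{\tau(\alpha)}{2N_\alpha}\,\alpha(p)^n\alpha(d)\chi^{-1}(N_\alpha)\
  \rho\Bigl(\vartheta_d\vartheta_d^\iota
  \prod_{q|N}(1-\alpha(q)x_q)(1-q\alpha^{-1}(q)x_q)\Bigr).
$$
Now $\beta\equiv\alpha(p)\bmod p$. A power series with bounded coefficients in
$\cO[1/p]$, whose values at all $\rho\ne1$ are divisible by $p$, is itself
divisible by $p$. So \eqref{cong} gives a congruence of power series. As
$L_p(E)$ and $\vartheta_1$ are non-zero modulo $p$, the constant $c_0$ is a
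unit, and the lemma follows.
\end{proof}

\subsection{Local terms}

\begin{lemma}
\label{lemtwist}
If $d\in\cD$ and every additive prime of $E$ splits in $\Q(\sqrt d)$, then
$\sigma(E_d)=\sigma(E)$.
\end{lemma}

\begin{proof}
For such $d$ we have $\chi_d(N_\alpha)=1$, and $\alpha(d)$ is a square because
$d$ is a square modulo $N_\alpha$. The factors at the additive primes of $E$, in
Lemma \ref{lemeis} and in \eqref{sigma}, do not depend on $d$. If $q\,\|\,N$,
then $\{\alpha(q),q\alpha^{-1}(q)\}=\{a_q,qa_q\}$ modulo $p$. So
$$
  \bar L(E_d)=\Theta\,g_d\,\alpha(d)\,\vartheta_d\vartheta_d^\iota
  \prod_{q\|N}\bigl(1-a_q\chi_d(q)F_q^{-1}\bigr),
$$
with $\Theta\in\F_p[[S]]$ independent of $d$. We go through the contributions
to \eqref{sigma} for $E_d$. Let $\Delta$ be the minimal discriminant of $E$, and
$n_q=\ord_q\Delta$.

If $\vartheta_d$ has order $a$ modulo $p$, then
$\vartheta_d\vartheta_d^\iota$ adds $2a$ to $\lambda$, and its leading
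coefficient is $(-1)^a$ times a square. It contributes a square.

If $E_d$ is split multiplicative at $q$, the factor $1-F_q^{-1}$ begins with
$u_qS^{p^{k_q}}$. It adds $p^{k_q}$ to $\lambda$, and $Y_q$ adds the same to
$t$. As $c_q=n_q$ and $\det Y_q=n_qu_q$, the contribution is again a square.

If $E_d$ is non-split multiplicative at $q$, the factor $1+F_q^{-1}$ begins
with 2. Here $c_q=1$ for $n_q$ odd and $c_q=2$ for $n_q$ even, so the
contribution is $2^{n_q}$.

If $q|d$, then $E_d$ has type I$_0^*$. So $Y_q=0$ and $c_q\in\{1,2,4\}$, with
$c_q=2$ precisely when $\Delta$ is not a square modulo $q$.

Thus $\sigma(E_d)$ is a constant times $2^b$, where
$$
  (-1)^b=\prod_{q\|N}(a_q\chi_d(q))^{n_q}\prod_{q|d}\Bigl(\frac\Delta q\Bigr)
  =\prod_{q\|N}a_q^{n_q}\cdot\prod_v(\Delta,d)_{\Q_v}.
$$
The Hilbert symbols at the remaining places are trivial: either $d$ is a local
square there, or $\Delta$ is a unit and $\chi_d$ is unramified. By the product
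formula, $b\bmod2$ is independent of $d$.
\end{proof}

\subsection{End of the proof}
\label{ssEnd}

Now let $\alpha$ have either parity. Suppose that $d_1,d_2\in\cD$ and that their
characters agree at the additive primes of $E$. By comparing both with a third
element, we may assume that they are coprime. By Dirichlet's theorem there is
$d_3\in\cD$, prime to $d_1d_2$, such that $\chi_{d_3}$ agrees with $\chi_{d_2}$
at the additive primes of $E$ and at the primes dividing $d_1$, and with
$\chi_{d_1}$ at the primes dividing $d_2$. The characters $\alpha\chi_{d_1}$ and
$\alpha\chi_{d_2}$ are odd. So Lemma \ref{lemtwist} applies to the twist of
$E_{d_1}$ by $d_2d_3$ and to the twist of $E_{d_2}$ by $d_1d_3$, giving
$$
  \sigma(E_{d_1})=\sigma(E_{d_1d_2d_3})=\sigma(E_{d_2}).
$$
This proves Theorem \ref{main3}.

If $d\in\cD$ and $L(E_d,1)\ne0$, then $f_{E_d}(0)\ne0$ by the main conjecture.
So $\Reg_p(E_d)=1$, and $\sigma(E_d)$ is the class of
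$L(E_d,1)/(\Omega(E_d)\prod_qc_q)$, that is, of the analytic order of $\Sha$.
The curves in Corollary \ref{examples} are semistable, so $\alpha=1$ and
$-3\in\cD$. Their twists by $-3$ have conductors 99 and 234. By \cite{Cre},
these have non-zero central $L$-value and square analytic order of $\Sha$. This
proves the corollary.

\end{document}
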